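# The sharp small-divisor threshold in Floer theory for Hamiltonian PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabert and Lamoree proved that the linearized Floer operator of a Hamiltonian PDE is Fredholm when the nonlinearity regularizes by more derivatives than the small divisors lose. We find the necessary and sufficient condition: half as much regularization is enough, and less is not. We compute the index, and prove that Floer curves decay polynomially and all lie in the zero set of a Fredholm section. We also prove the two Betti number estimates conjectured by Fabert and Lamoree, the first under a growth hypothesis that cannot be omitted.

## 1. Setting and results

### 1.1 The equations

Let $(M,\omega)$ be a symplectic manifold of dimension $2N$ with a compatible almost complex structure $J$. Let $\mathbb H=\ell^2(\mathbb N;\mathbb C)$, with basis $e_1,e_2,\dots$ and its real inner product, and let $A=\operatorname{diag}(\lambda_n)$ with $\lambda_n\in\mathbb R$. Fix $T>0$ and put $S^1=\mathbb R/T\mathbb Z$ and $Z=\mathbb R\times S^1$. The *small divisors* $\epsilon_n\in(-\pi/T,\pi/T]$ are defined by $\epsilon_n\equiv\lambda_n \bmod 2\pi/T$. We always assume $\epsilon_n\ne0$.

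Given weights $w_n\ge1$, let $\mathbb H_\pm$ be the sequence spaces with norms $|z|_\pm^2=\sum w_n^{\pm2}|z_n|^2$. The main example is $w_n=\theta_n^h$, where $1\le\theta_n\to\infty$ defines a Sobolev scale $(\mathbb H_h)$.

Call $F:S^1\times M\times\mathbb H_-\to\mathbb R$ *$w$-regularizing* if it is twice differentiable in $u=(x,z)$ and $F,dF,d^2F$ are continuous in $(t,u)$. Then $\nabla_zF$ takes values in $\mathbb H_+$. The Floer equation of $\frac12\langle Az,z\rangle+F_t(x,z)$ is
$$\partial_sx+J\partial_tx+\nabla_xF_t(u)=0,\qquad \partial_sz+i\partial_tz+Az+\nabla_zF_t(u)=0.\tag{1}$$
A solution is a continuous map $u:Z\to M\times\mathbb H_-$ with $x\in W^{1,q}_{\rm loc}$ for some $q>2$. The second equation is read coordinatewise, in distributions.

A *periodic orbit* is an $s$-independent solution. It is *nondegenerate* if the linearized equation has no nonzero continuous $s$-independent solution in $x^*TM\oplus\mathbb H_-$. A *Floer curve from $u^-$ to $u^+$* is a solution converging uniformly to periodic orbits $u^\pm$ as $s\to\pm\infty$.

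### 1.2 Previous results

Let $d$ be the order of $A$, and put
$$\sigma_0=\inf\{\sigma\geq 0:\ \inf_n\theta_n^\sigma|\epsilon_n|>0\}.$$
The best Fredholm theorem I know in this setting is that of Fabert and Lamoree [FL1, Theorem 4.12]. It takes $w_n=\theta_n^h$ with
$$h>h_0\ge\max(\sigma_0,2d),$$
and $F$ of class $C^{\lfloor h/d\rfloor+2}$ in $u$ and $C^{\lfloor h/d\rfloor}$ in $t$. It concerns Floer curves with nondegenerate ends that are assumed to lie in a certain Sobolev completion. The index is not computed.

For periodic orbits, cuplength estimates are known for closed aspherical $M$ [FL2], for cotangent bundles [FL3], and in a stochastic variant [FS]. The Betti number estimates are Conjectures 3.1 and 3.2 of [FL1]. A proof of the second is announced there, but I know of no proof of either in the literature.

### 1.3 The linearized operator

Put $E=\operatorname{diag}(\epsilon_n)$ and $U(t)=e^{it(A-E)}$. This group is $T$-periodic, strongly continuous and isometric on every weighted space. Substituting $U(t)z$ for $z$ replaces $A$ by $E$ in (1), and $F$ by $F_t(x,U(t)z)$. **We make this substitution from now on.**

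Afterwards $F$ and $dF$ are still continuous, and $d^2F$ is strongly continuous. Since $\bigcup_tU(t)\mathcal K$ is compact when $\mathcal K$ is, we also retain:

**(U)** Near any compact $\mathcal K\subset M\times\mathbb H_-$ the Hessian is bounded. Moreover $\|d^2F_t(u')-d^2F_t(u)\|\to0$ as $\operatorname{dist}(u,u')\to0$, uniformly in $t$ and $u\in\mathcal K$.

For positive weights $a=(a_n)$, let $V_a=\mathbb C^N\oplus\{z:\sum a_n^2|z_n|^2<\infty\}$. Put $V_+=V_w$ and $V_-=V_{1/w}$. We treat $\mathbb C^N$ as the mode $n=0$, with weight $1$ and $\epsilon_0=\pi/T$, and extend $E$ accordingly. Let $P_\ell$ project onto the modes $n\le\ell$, and set
$$L=i\partial_t+E,\qquad D_0=\partial_s+L.$$
In a unitary trivialization of $x^*TM$, the linearization of (1) at a Floer curve is
$$D_u=D_0+S,\qquad S(s,t):V_-\to V_+,$$
and $S$ has limits $S^\pm(t)$ as $s\to\pm\infty$ (see §2).

Call $a$ *admissible* if $c/(w_n|\epsilon_n|)\le a_n\le Cw_n$ for some $c,C>0$. Following [FL1], we use the spaces
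$$\widetilde W^{k,p}_a=\{\xi\in L^p(Z;V_-):D_0\xi\in W^{k-1,p}(Z;V_a)\},\qquad \|\xi\|=\|D_0\xi\|_{W^{k-1,p}(Z;V_a)}.$$

Finally, let $\Psi^\pm_\ell$ be the fundamental solution of $\dot\xi=iP_\ell(E+S^\pm)\xi$ on $\mathbb C^{N+\ell}$. We normalize the Conley–Zehnder index by $\mu_{CZ}(e^{itB})=\frac12\operatorname{sign}B$ for small invertible real symmetric $B$.

### 1.4 New results

The decisive condition is
$$w_n^2|\epsilon_n|\longrightarrow\infty.\tag{C}$$
Under (C), the weight $a=w$ is admissible.

**Theorem A (sharp Fredholm theorem).**

1. Assume (C). Let $F$ be $w$-regularizing, $u$ a Floer curve from $u^-$ to $u^+$, $a$ admissible, and $2\le p<\infty$. Then $D_u:\widetilde W_a^{1,p}\to L^p(Z;V_a)$ is Fredholm if and only if $u^\pm$ are nondegenerate. In that case the integers
$$\operatorname{CZ}(u^\pm)=\mu_{CZ}(\Psi_\ell^\pm)-\sum_{n=1}^\ell\operatorname{sgn}\epsilon_n$$
are independent of large $\ell$, and $\operatorname{ind}D_u=\operatorname{CZ}(u^+)-\operatorname{CZ}(u^-)$.
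2. The same holds for $D_u:\widetilde W^{k,p}_a\to W^{k-1,p}(Z;V_a)$, provided $S:\widetilde W_a^{j,p}\to W^{j,p}(Z;V_a)$ is bounded for $1\le j<k$. The kernel and cokernel do not depend on $k$ or $a$.
3. If (C) fails, there are a smooth autonomous $w$-regularizing $F$, with $M=\mathbb T^2$, and a Floer curve $u$ with nondegenerate ends such that $D_u\xi=0$ has infinitely many independent solutions. Each is smooth, decays exponentially, and takes values in a single mode.

For $w_n=\theta_n^h$, condition (C) holds when $h>\sigma_0/2$ and fails when $h<\sigma_0/2$. Part 1 needs no time derivatives of $F$ and no relation between $h$ and $d$.

After multiplication by $e^{itE}$, the spaces of [FL1] are those with $p=2$, $k\ge2$ and $a_n=\theta_n^{h'}$, $h_0<h'<h$. The proviso in part 2 is the coefficient regularity used there [FL1, Lemmas 4.9, 4.10].

For example, take the wave or Schrödinger equation on a standard torus of any dimension. The eigenvalue depends only on the squared length $j\in\mathbb N$ of the wave vector, and $\theta\asymp j^{1/2}$. In a compact interval of periods, the set where a given $|\epsilon_n|$ is less than $\delta$ has measure $O(\delta)$. By Borel–Cantelli, $\sigma_0\le2$ for almost every $T$, so **$h>1$ suffices**. In [FL1] the wave equation is treated for $h>3$ and the Schrödinger equation for $h>4$.

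Let $\chi_\pm$ be the indicator function of $\{\pm s>0\}$. Let $W^{1,p}(x^-,x^+)$ be the usual Banach manifold of maps $Z\to M$ with ends $x^\pm$.

**Theorem B (nonlinear theory).** Suppose that $w_n\to\infty$ and $\inf w_n^2|\epsilon_n|^{1+\gamma}>0$ for some $\gamma>0$. Let $F$ be $w$-regularizing, $u^\pm=(x^\pm,z^\pm)$ nondegenerate, and $\max(2,1/\gamma)<p<\infty$. Let $\mathcal B^p$ consist of the pairs $(x,z)$ with $x\in W^{1,p}(x^-,x^+)$, with $z:Z\to\mathbb H_-$ bounded and continuous, and with
$$D_0z-\chi_-Lz^--\chi_+Lz^+\in L^p(Z;\mathbb H_+).$$

1. $\mathcal B^p$ is a Banach manifold modelled on $\widetilde W_w^{1,p}$. Equation (1) defines a $C^1$ section of the bundle with fibres $L^p(x^*TM)\oplus L^p(Z;\mathbb H_+)$, which is Fredholm at its zeros.
2. Its zero set is the set of *all* Floer curves from $u^-$ to $u^+$. For every $\alpha<\gamma$, each such curve satisfies
$$\sup_t\operatorname{dist}_{M\times\mathbb H_-}(u(s,t),u^\pm(t))=O(|s|^{-\alpha})\qquad(s\to\pm\infty).$$

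The hypothesis of Theorem B implies (C). For $w_n=\theta_n^h$ it holds for some $\gamma$ whenever $h>\sigma_0/2$.

**Theorem C (Betti number estimates).** Assume (C). Let $F$ be $w$-regularizing, and suppose that
$$\mathfrak m(R)=\sup\{|\nabla_zF_t(x,z)|_+:\ t\in S^1,\ x\in M,\ |z|_-\le R\}$$
is finite and $o(R)$ as $R\to\infty$.

1. Let $M$ be closed, and let all contractible periodic orbits be nondegenerate. Then there are at least $\dim H_*(M;\mathbb Q)$ of them. If $\omega$ and $c_1(M)$ vanish on $\pi_2(M)$, there are at least $\dim H_*(M;\mathbb Z_2)$.
2. Let $M=T^*Q$ with $Q$ closed Riemannian, and write $x=(q,p)$. Suppose that, with positive constants uniform for $z$ in bounded subsets of $\mathbb H_-$,
$$p\,\partial_pF-F\ge c_0|p|^2-c_1,\quad|\nabla_qF|\le c_2(1+|p|^2),\quad|\nabla_pF|\le c_2(1+|p|).\tag{2}$$
Let $\Lambda$ be a component of the free loop space of $Q$. If all periodic orbits over $\Lambda$ are nondegenerate, there are at least $\dim H_*(\Lambda;\mathbb Z_2)$ of them.

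Section 5.4 derives the conjectures of [FL1] from Theorem C. Its proof uses finite-dimensional approximation; we do not construct an infinite-dimensional Floer complex.

## 2. Preliminaries

We use three standard facts, for $2\le p<\infty$.

**(M)** *Mikhlin's theorem* [BL, Theorem 6.1.6]. A symbol $m(\tau)$ that is $C^1$ for $\tau\neq0$, with values in the bounded operators between Hilbert spaces, defines a multiplier on $L^p(\mathbb R)$ of norm at most $C_p\sup(\|m\|+|\tau|\|m'\|)$. In particular, for real $\mu_j\ne0$,
$$\big\|\operatorname{diag}\big(b_j(\partial_s+\mu_j)^{-1}\big)\big\|_{L^p(\mathbb R;\ell^2)}\le 2C_p\sup_j|b_j/\mu_j|.\tag{3}$$

**(E)** For a separable complex Hilbert space $X$, the operator $\partial_s+i\partial_t+\epsilon_0:W^{j+1,p}(Z;X)\to W^{j,p}(Z;X)$ is an isomorphism. The scalar case is in [Sa, §2.3]. The general case follows because bounded operators on $L^p$ extend to Hilbert-valued $L^p$ (Marcinkiewicz–Zygmund).

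**(I)** In finite dimensions, let $B(s,t)$ be continuous, with uniform symmetric nondegenerate limits as $s\to\pm\infty$. Then $\partial_s+i\partial_t+B:W^{1,p}\to L^p$ is Fredholm of index $\mu_{CZ}(\Psi^+)-\mu_{CZ}(\Psi^-)$, where $\dot\Psi^\pm=iB^\pm\Psi^\pm$ ([SZ]; [Sa, Theorem 2.2]).

The eigenvalues of $L$ are $\mu_{nm}=\epsilon_n-2\pi m/T$, $m\in\mathbb Z$. They satisfy
$$|\mu_{nm}|\ge\max(|\epsilon_n|,\pi|m|/T).\tag{4}$$
The Fourier coefficients of a solution of $D_0\xi=0$ are multiples of $e^{-\mu_{nm}s}$. So $D_0$ is injective on $L^p(Z;V_-)$ and on bounded functions. Define $G=\operatorname{diag}((\partial_s+\mu_{nm})^{-1})$.

**Lemma 1.** For admissible $a$, the operator $G$ is bounded
$$L^p(\mathbb R;L^2(S^1;V_a))\to L^p(Z;V_-)\quad\text{and}\quad W^{j,p}(Z;V_a)\to W^{j+1,p}(Z;V_-).$$
In particular $D_0:\widetilde W^{k,p}_a\to W^{k-1,p}(Z;V_a)$ is an isomorphism with inverse $G$.

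*Proof.* By (4) and admissibility, $(1+|m|)/(a_nw_n|\mu_{nm}|)$ is bounded. By (3), $G$ therefore maps the first space boundedly to $L^p(\mathbb R;H^1(S^1;V_-))\subset L^p(Z;V_-)$.

Since $p\geq2$, this applies to $\eta\in L^p(Z;V_a)$. We have $V_a\subset V_-$, and $\xi=G\eta$ satisfies $(\partial_s+i\partial_t+\epsilon_0)\xi=\eta+(\epsilon_0-E)\xi$. The second bound follows from (E) by induction. ∎

**Lemma 2.** For a Floer curve, $x$ is $C^1$, and $\partial_sx\to0$ and $\partial_tx\to\dot x^\pm$ uniformly at the ends.

*Proof.* The map $u$ is uniformly continuous with relatively compact image, so $\nabla F(u)$ is bounded. Apply (E) with a cutoff to $z$, and the interior estimate for Cauchy–Riemann operators with continuous coefficients to $x$. This bounds $du$ in $L^q$ on small discs, uniformly over $Z$, for every $q<\infty$.

In a chart, a difference quotient $y$ of $x$ in the $s$-direction satisfies $\partial_sy+J(x)\partial_ty=f$. By Hölder's inequality and (U), $f$ is uniformly bounded in $L^{q/2}$ on small discs. Hence $\partial_sx$ is uniformly locally bounded in $W^{1,q/2}$. Taking $q>4$ shows that it is uniformly continuous. Since $x$ converges uniformly, $\partial_sx\to0$. Equation (1) gives the claims about $\partial_tx$. ∎

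**Charts.** Let $(x_0,z_0)$ be a reference map with $x_0\in C^1$, and let $\Phi$ be a $C^1$ unitary trivialization of $x_0^*TM$. Write
$$x=\psi(s,t,v)=\exp_{x_0}(\Phi v),\qquad z=z_0+\zeta,\qquad\xi=(v,\zeta).$$
Pulled back by $d_v\psi$, the left side of (1) becomes
$$D_0\xi+\Delta(s,t,v)\partial_tv+\mathcal N(s,t,\xi).\tag{5}$$
Here $\Delta=\psi^*J-i$ vanishes at $v=0$, and
$$\mathcal N=\big((d_v\psi)^{-1}(\partial_s\psi+J\partial_t\psi+\nabla_xF)-\epsilon_0v,\ \ D_0z_0+\nabla_zF\big).$$

If the reference map is a Floer curve, then $\mathcal N(\cdot,0)=0$ and $S=d_\xi\mathcal N(\cdot,0)$. By Lemma 2 we may choose $\Phi$ so that $\Phi(s,\cdot)$ converges in $C^1$ and $\nabla_s\Phi\to0$. By (U), we then have:

**(S)** The operators $S(s,t):V_-\to V_+$ are uniformly bounded and strongly continuous. They converge in norm, uniformly in $t$, to symmetric operators $S^\pm(t)$.

For symmetry, note that the $\mathbb C^N$-block of $S^\pm$ comes from linearizing the Hamiltonian system of $F_t(\cdot,z^\pm(t))$ in a unitary frame. The other blocks are those of the Hessian of $F$.

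## 3. Proof of Theorem A

The Hessian gains a factor $w$ on each side, so the relevant operator is $w^{-1}Gw^{-1}$. Such sandwiched resolvents are the basis of the Birman–Schwinger principle; see [P] for their use inside the essential spectrum.

### 3.1 An abstract criterion

Let $\mu_j\in\mathbb R\setminus\{0\}$ and $b_j\ge0$ satisfy $b_j/\mu_j\to0$. On $L^p(\mathbb R;\ell^2)$, with $\ell^2$ real, put $\Gamma=\operatorname{diag}(b_j(\partial_s+\mu_j)^{-1})$. After complexification, its symbol is $g(\tau)=\operatorname{diag}(b_j/(i\tau+\mu_j))$.

**Proposition 3.** Let $\Sigma(s)$ be a bounded, strongly continuous family of operators on $\ell^2$, converging in norm to self-adjoint $\Sigma^\pm$ as $s\to\pm\infty$. Then $I+\Sigma\Gamma$ is Fredholm if and only if both $I+\Sigma^\pm g(0)$ are injective. In that case both $I+\Sigma^\pm\Gamma$ are invertible.

*Proof.* Let $\Gamma_n$ and $g_n$ be the truncations to the first $n$ coordinates. Then $g_n\to g$ uniformly, and $\Gamma_n\to\Gamma$ in norm by (3). So $g$ is norm continuous and compact-valued, and tends to zero at infinity.

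*Invertibility at the ends.* Put $m(\tau)=I+\Sigma^\pm g(\tau)$, and assume $m(0)$ is injective. Suppose $m(\tau)y=0$ with $\tau\ne0$. Then $\langle gy,y\rangle=-\langle gy,\Sigma^\pm gy\rangle$ is real, so
$$\sum_j\frac{b_j|y_j|^2}{\tau^2+\mu_j^2}=0.$$
Hence $gy=0$, and so $y=0$.

By the Fredholm alternative every $m(\tau)$ is invertible. The inverses are uniformly bounded, since $m$ is continuous and tends to $I$. Also $(m^{-1})'=-m^{-1}\Sigma^\pm g'm^{-1}$ and $|\tau|\|g'(\tau)\|\le\sup|b_j/\mu_j|$. By (M), $\mathcal T^\pm=I+\Sigma^\pm\Gamma$ is invertible.

*A parametrix.* The operator $1_{[-R,R]}\Gamma_n$ is compact by Rellich's theorem. The commutator $[\chi_\pm,\Gamma_n]$ has finite rank, because the kernel $e^{-\mu(s-s')}$ factorizes. Taking norm limits shows that $\chi_\pm(\Sigma-\Sigma^\pm)\Gamma$ and $[\chi_\pm,\Gamma]$ are compact. With $\mathcal T=I+\Sigma\Gamma$ we thus have, modulo compact operators,
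$$\mathcal T\chi_\pm\equiv\chi_\pm\mathcal T\equiv\chi_\pm\mathcal T^\pm\equiv\mathcal T^\pm\chi_\pm.$$
So $\sum_\pm\chi_\pm(\mathcal T^\pm)^{-1}\chi_\pm$ is a two-sided inverse of $\mathcal T$ modulo compact operators.

*The converse.* Suppose $(I+\Sigma^\pm g(0))y=0$ with $y\ne0$. Take $0\ne\varphi\in C_c^\infty((1,2))$ and put $\eta_k=k^{-1/p}\varphi(\pm s/k)y$. These functions have constant norm and tend weakly to zero, and $\|\partial_s\eta_k\|\to0$. The identity
$$(\partial_s+\mu)^{-1}-\mu^{-1}=-\mu^{-1}(\partial_s+\mu)^{-1}\partial_s$$
gives $(\Gamma_n-g_n(0))\eta_k\to0$ for each $n$. Hence $(\Gamma-g(0))\eta_k\to0$, and $\mathcal T\eta_k\to0$. This is impossible for a Fredholm operator. ∎

**Lemma 4.** Let $Y'\subset Y$ be Banach spaces, and let $\mathsf K$ be bounded on both, with $\mathsf K^rY\subset Y'$ for some $r$. Then $I+\mathsf K$ has the same kernel on $Y$ and $Y'$, and isomorphic cokernels. In particular it is Fredholm on one exactly when it is Fredholm on the other.

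*Proof.* On the vector space $Y/Y'$, the operator $\mathsf K$ is nilpotent, so $I+\mathsf K$ is bijective. Apply the snake lemma. A bounded operator whose range has finite codimension has closed range. ∎

### 3.2 Parts 1 and 2

We use only property (S). By Lemma 1 it suffices to study $D_uG=I+SG$.

First work on $Y_0=L^p(\mathbb R;L^2(S^1;V_+))$. Conjugate by $W=\operatorname{diag}(w_n)$ and use a real orthonormal eigenbasis of $L$. Then $I+SG$ becomes $I+\Sigma\Gamma$, with
$$\Sigma=WSW,\qquad\Gamma=W^{-1}GW^{-1},\qquad b_{nm}=w_n^{-2}.$$
By (4) and (C), $b_{nm}/\mu_{nm}\to0$. The map $\eta\mapsto L^{-1}W^{-1}\eta$ identifies $\ker(I+\Sigma^\pm g(0))$ with the continuous periodic $V_-$-valued solutions of $(L+S^\pm)\xi=0$. By Proposition 3, $I+SG$ is Fredholm on $Y_0$ exactly when $u^\pm$ are nondegenerate.

Now consider
$$Y_0\ \supset\ Y_1=L^p(Z;V_+)\ \subset\ Y_2=L^p(Z;V_a)\ \supset\ Y_3=W^{k-1,p}(Z;V_a).$$
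By Lemma 1, $SG$ maps $Y_0$ and $Y_2$ boundedly into $Y_1$. Under the proviso of part 2, it maps $W^{j-1,p}(Z;V_a)$ boundedly into $W^{j,p}(Z;V_a)$ for $1\le j<k$. It is then bounded on $Y_3$, and $(SG)^{k-1}Y_2\subset Y_3$. Lemma 4 transfers the Fredholm property, kernel and cokernel along this chain. The same argument shows that, for nondegenerate ends,
$$I+S^\pm G\ \text{ is invertible on }L^p(Z;V_+).\tag{6}$$

To compute the index, put $\Gamma^r=(P_\ell+r(1-P_\ell))\Gamma$ for $0\le r\le1$. Its symbol at $\tau=0$ differs from $g(0)$ by at most $\sup_{n>\ell}(w_n^2|\epsilon_n|)^{-1}$. For large $\ell$, Proposition 3 therefore shows that $I+\Sigma\Gamma^r$ is a norm-continuous path of Fredholm operators.

At $r=0$ the operator is block triangular. One diagonal block is the identity. The other corresponds to $(D_0+P_\ell SP_\ell)G$ on $P_\ell Y_0$, and its ends are nondegenerate by the same triangularity. Lemma 4 and (I) give
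$$\operatorname{ind}(D_0+S)=\mu_{CZ}(\Psi_\ell^+)-\mu_{CZ}(\Psi_\ell^-)\quad\text{for all large }\ell.\tag{7}$$
Apply (7) also to a family interpolating between $0$ and $S^\pm$. The path $e^{itE}$ on $\mathbb C^{N+\ell}$ has index $N+\sum_{n=1}^\ell\operatorname{sgn}\epsilon_n$. Hence $\operatorname{CZ}(u^\pm)$ is independent of large $\ell$, and (7) is the asserted formula. ∎

### 3.3 Part 3

If (C) fails, there is an infinite set $\mathcal I$ on which $w_n^2|\epsilon_n|$ is bounded and $\epsilon_n$ has constant sign. On the flat torus $\mathbb T^2$, take $f=\delta(\cos x_1+\cos x_2)$ with $0<\delta<2\pi/T$. Let $x(s)$ be a negative gradient line joining distinct critical points $x^\pm$.

Choose a smooth function $\kappa$ on $\mathbb T^2$, equal to $0$ near one of $x^\pm$ and to $1$ near the other, such that
$$\epsilon_n(1-2\kappa(x^\pm))=\pm|\epsilon_n|\qquad(n\in\mathcal I).$$
Put
$$F(x,z)=f(x)-\kappa(x)\sum_{n\in\mathcal I}\epsilon_n|z_n|^2.$$
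The quadratic form is bounded on $\mathbb H_-$, so $F$ is smooth there. It is invariant under $U(t)$, so it is autonomous in the original variables too.

The map $u=(x(s),0)$ is a Floer curve, and its linearization splits into modes. Its ends are nondegenerate because $\delta<2\pi/T$ and $\pm\epsilon_n\notin(2\pi/T)\mathbb Z$. For each $n\in\mathcal I$,
$$\xi_n(s)=\exp\Big(-\epsilon_n\int_0^s\big(1-2\kappa(x(s'))\big)\,ds'\Big)e_n$$
solves $D_u\xi_n=0$ and decays exponentially at both ends. ∎

## 4. Proof of Theorem B

The operator $G$ is convolution in $s$ with a kernel $\mathcal G(r)$. On the $\mu$-eigenspace of $L$, this kernel is $\operatorname{sgn}(\mu)e^{-\mu r}1_{\{\mu r>0\}}$. We claim that
$$\|\mathcal G(r)\|_{L^2(S^1;V_+)\to C^0(S^1;V_-)}\le k(r):=C\min(|r|^{-1/2},|r|^{-1-\gamma}).\tag{8}$$
The modes $m=0$ contribute at most a constant times $\sup_nw_n^{-2}e^{-|\epsilon_nr|}$. This is $O((1+|r|)^{-1-\gamma})$, because $w_n^{-2}\le C|\epsilon_n|^{1+\gamma}$. By (4) and Cauchy–Schwarz, the other modes contribute at most $C(\sum_{m\ne0}e^{-2\pi|mr|/T})^{1/2}$. This proves (8).

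Since $k$ is integrable, $G\eta$ is defined for bounded $V_+$-valued $\eta$. It is the unique bounded $V_-$-valued solution of $D_0\xi=\eta$, and it is continuous by (E).

### 4.1 The section

Put $y^\pm=Lz^\pm=-\nabla_zF(u^\pm)\in C^0(S^1;\mathbb H_+)$, and define
$$z^*=G(\chi_-y^-+\chi_+y^+).$$
Since $z^\pm=Gy^\pm$, we have $z^*-z^\pm=G(\chi_\mp(y^\mp-y^\pm))$. By (8), this is $O(|s|^{-\gamma})$ in $\mathbb H_-$ as $s\to\pm\infty$, so it is $L^p$ on that end.

The maps $z$ allowed in $\mathcal B^p$ form the affine space $z^*+GL^p(Z;\mathbb H_+)$. This gives the manifold structure. By Lemma 1, $\widetilde W^{1,p}_w$ embeds in $W^{1,p}(Z;V_-)\subset L^p\cap C_0$. So every element of $\mathcal B^p$ converges uniformly to $u^\pm$ and has relatively compact image.

Cover $\mathcal B^p$ by charts (5) centred at maps $(x_0,z^*)$, where $x_0=x^\pm$ and $\Phi$ is $s$-independent near the ends. The function $\mathcal N(\cdot,0)$ is bounded, and near the ends $|\mathcal N(\cdot,0)|_+\le C|z^*-z^\pm|_-$. Thus it lies in $L^p(Z;V_+)$.

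By (U), $d_\xi\mathcal N$ is bounded and uniformly continuous in $\xi$ near compact sets. The mean value theorem then shows that $\xi\mapsto\mathcal N(\cdot,\xi)$ is $C^1$ from the chart domain in $(L^p\cap C_0)(Z;V_-)$ to $L^p(Z;V_+)$. The term $\Delta\,\partial_tv$ is smooth on $W^{1,p}$.

So the section is $C^1$. Its zeros are Floer curves, and it is Fredholm there by Theorem A.

### 4.2 Decay

There need be no spectral gap, so we use slowly varying polynomial weights, in the manner of the Combes–Thomas argument. Let $u$ be any Floer curve from $u^-$ to $u^+$. We treat the positive end; the other is identical.

Use the chart (5) centred at $u^+$. The coordinate $v$ is defined for large $s$, and we extend it to $Z$ with a cutoff. We take $\zeta=z-z^+$ on all of $Z$, without a cutoff. Then $\xi=(v,\zeta)$ is bounded in $V_-$. By (1) and Lemma 2, $\eta=D_0\xi$ is bounded in $V_+$. Hence $\xi=G\eta$.

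The function $f=\eta+S^+\xi$ is bounded in $V_+$. Since $\xi\to0$ and $\partial_tv\to0$, formula (5) shows that for each $\kappa>0$ there is $s_\kappa$ with
$$|f|_+\le\kappa|\xi|_-\qquad(s\ge s_\kappa).\tag{9}$$

Fix $0<\alpha<\gamma$ and $q>\max(2,1/\alpha)$. Write $\|\cdot\|_\pm$ for the norm of $L^q(Z;V_\pm)$. Let $\rho(s)=(1+\delta|s-s_*|)^{-\alpha}$, which lies in $L^q$. We have
$$|\rho(s)/\rho(s')-1|\le(1+\delta|s-s'|)^\alpha-1.$$
Young's inequality therefore gives
$$\|\rho G\eta-G\rho\eta\|_-\le e(\delta)\|\rho\eta\|_+,\qquad e(\delta)=C\int k(r)\big((1+\delta|r|)^\alpha-1\big)dr.$$
Since $\alpha<\gamma$, we have $e(\delta)\to0$ as $\delta\to0$. In particular $\|\rho\xi\|_-\le C\|\rho\eta\|_+$ for $\delta\le1$. By (6) and (9),
$$\|\rho\eta\|_+\le C\|(I+S^+G)\rho\eta\|_+\le C\|\rho f1_{\{s\le s_\kappa\}}\|_++C'(\kappa+e(\delta))\|\rho\eta\|_+,$$
with constants independent of $s_*$, $\kappa$ and $\delta\leq 1$.

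Fix $\kappa$ and $\delta$ small enough to absorb the last term, which is finite. As $f$ is bounded, we obtain $\|\rho\eta\|_+=O(s_*^{-\alpha+1/q})$ as $s_*\to\infty$.

The conjugate exponent $q'$ is less than $2$, so $k(r)(1+\delta|r|)^\alpha\in L^{q'}$. By (8) and Hölder's inequality,
$$\sup_t|\xi(s_*,t)|_-\le C\|\rho\eta\|_+=O(s_*^{-\alpha+1/q}).$$
Taking $\alpha$ near $\gamma$ and $q$ large proves the decay estimate.

By (9), $|\eta|_+\le C|\xi|_-$ for large $s$. Since $p\gamma>1$, both $\xi$ and $\eta$ are $L^p$ on the positive end. This is the required condition on $z$, and (E) gives $v\in W^{1,p}$. Hence $u\in\mathcal B^p$. ∎

## 5. Proof of Theorem C

Write $H_E(z)=\frac12\langle Ez,z\rangle$. Cutting off the field and using Galerkin approximation follows [FL2, FL3].

### 5.1 Reduction to finite dimensions

Under (C), the operator
$$L^{-1}:C^0(S^1;V_+)\to C^0(S^1;V_-)\quad\text{is compact.}\tag{10}$$
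Indeed, treat $m=0$ directly and $m\ne0$ by (4) and Cauchy–Schwarz. This gives $\|(1-P_\ell)L^{-1}\|\le C\sup_{n>\ell}(w_n^2|\epsilon_n|)^{-1}\to0$. Each $P_\ell L^{-1}$ is compact by Arzelà–Ascoli.

Fix a smooth $\beta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$, with $|\beta'|\le2$. Put $F^0=F_t(x,0)$ and
$$\tilde F=F^0+\beta(|z|_-/R)(F-F^0).$$
Then $|\nabla_z\tilde F|_+\le5\mathfrak m(2R)$. Every periodic orbit of $H_E+\tilde F$ satisfies $z=-L^{-1}\nabla_z\tilde F$, so $|z|_-\le5\|L^{-1}\|\mathfrak m(2R)$. Fix $R$ so large that this is less than $R$. All periodic orbits of $H_E+\tilde F$ are then periodic orbits of $H_E+F$, with the same linearization.

Let $K$ have the regularity described in §1.3, with $|\nabla_zK|_+$ bounded. An *approximation* of $K$ is a sequence of smooth functions $K^\ell$ on $S^1\times M\times\mathbb C^\ell$ that differ from the restriction of $K$ by at most $1/\ell$, together with their first two $u$-derivatives. Here $\mathbb C^\ell$ carries the norm $|\cdot|_-$.

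**Lemma 5.** Suppose each $H_E+K^\ell$ has $\nu$ distinct periodic orbits whose $M$-components lie in a fixed compact set. Along a subsequence, these converge uniformly in $M\times\mathbb H_-$ to periodic orbits of $H_E+K$. If the limits are nondegenerate, they are distinct.

*Proof.* The loops $z^\ell=-L^{-1}\nabla_zK^\ell(u^\ell)$ are precompact by (10). So all the orbits lie in one compact set, and $\dot x^\ell$ is bounded. A subsequence converges uniformly, and the equations pass to the limit.

Suppose two sequences of distinct orbits have the same limit $u$. In the chart at $u$, their difference $\xi^\ell\ne0$ takes values in $P_\ell V_-$. Subtract their Hamilton equations. The mean value theorem and (U) give
$$L\xi^\ell+P_\ell S\xi^\ell=o(\|\xi^\ell\|_{C^0(V_-)})\quad\text{in }C^0(S^1;V_+),$$
where $L+S$ is the linearization at $u$. By (10), a subsequence of $\xi^\ell/\|\xi^\ell\|_{C^0(V_-)}$ converges to a solution of $(L+S)\xi=0$ of norm one. So $u$ is degenerate. ∎

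In both applications below, the periodic orbits of each approximant, and of its small perturbations, stay in a compact set. After a generic small compactly supported perturbation, we may therefore assume that they are all nondegenerate.

### 5.2 Closed manifolds

We use the homological Arnold inequality: a nondegenerate Hamiltonian on a closed symplectic manifold $Y$ has at least $\dim H_*(Y;\mathbb F)$ contractible periodic orbits. It holds for $\mathbb F=\mathbb Q$ [FO, LT], and for $\mathbb F=\mathbb Z_2$ when $Y$ is monotone [Fl].

Choose an approximation $K^\ell$ of $\tilde F$, with each $K^\ell$ independent of $z$ for large $|z|$. Fix $\ell$, and let $\nu$ be the number of contractible periodic orbits of $H_E+K^\ell$. By Lemma 5 it suffices to show $\nu\ge\dim H_*(M;\mathbb F)$. We place many copies of this system inside one closed manifold.

Let $X=((S^2)^m)^\ell$, with all spheres of the same area. On each sphere of the $n$-th block, take the rotation Hamiltonian that equals $\frac12\epsilon_n|\cdot|^2$ in the Darboux disc around the south pole. Let $H_X$ be the sum.

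Since $0<|\epsilon_n|T\le\pi$, the periodic orbits of $H_X$ are the $2^{\ell m}$ products of poles. In Darboux coordinates $\mathsf z\in\mathbb C^{\ell m}$ around each of them,
$$H_X=\text{const}+\tfrac12\sum_{n,j}\pm\epsilon_n|\mathsf z_{nj}|^2.$$
Call such a point *good* if every block contains a south pole. There are $(2^m-1)^\ell$ good points. At a good point we can split $\mathsf z=(z,z')$ so that the $z$-part of $H_X$ is $H_E(z)$.

Fix a $C^2$-small Morse function $f$ on $M$, so that its periodic orbits are its critical points and are nondegenerate. On $M\times X$, add to $H_X$ the function
$$\beta(|\mathsf z|/R')K^\ell_t(x,z)\ \text{ near each good point},\qquad\beta(|\mathsf z|/R')f(x)\ \text{ near each other point}.$$

The $\mathsf z$-gradients of these functions are bounded independently of $R'\ge1$, and the quadratic parts are nonresonant. So, with or without the cutoff, all periodic orbits of the local models on $M\times\mathbb C^{\ell m}$ satisfy $|\mathsf z|\le C$, with $C$ independent of $R'$. Choose $R'>C$. Then choose the area of the spheres so large that the Darboux balls of radius $3R'$ are embedded and disjoint.

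The products of these balls with $M$ are invariant, and there are no periodic orbits outside them. At a good point, the periodic orbits are those of $H_E+K^\ell$, with $z'=0$. At any other point they are the critical points of $f$, with $\mathsf z=0$. All are nondegenerate. The Arnold inequality on $M\times X$ gives
$$(2^m-1)^\ell\,\nu+\big(2^{\ell m}-(2^m-1)^\ell\big)\,\#\operatorname{Crit}f\ \ge\ 2^{\ell m}\dim H_*(M;\mathbb F).$$
Divide by $2^{\ell m}$ and let $m\to\infty$. This yields $\nu\ge\dim H_*(M;\mathbb F)$.

If $\omega$ and $c_1(M)$ vanish on $\pi_2(M)$, then $M\times X$ is monotone, so $\mathbb F=\mathbb Z_2$ is allowed. ∎

With the Arnold inequality over arbitrary fields from the preprint [AB], the same proof gives $\dim H_*(M;\mathbb F)$ for every closed $M$ and every field.

### 5.3 Cotangent bundles

Put $r=|p|$. Call a Hamiltonian on $T^*Q$ *linear of slope $b>0$* if it equals $br+\text{const}$ for large $r$, and $Tb$ is not the length of a closed geodesic. Almost every $b$ has the latter property. All Floer groups below have $\mathbb Z_2$ coefficients and use only loops over $\Lambda$.

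We use Viterbo's theorem [V, SW, AS]: the direct limit of the Floer homologies of linear Hamiltonians, as the slope tends to infinity, is $H_*(\Lambda;\mathbb Z_2)$.

**Floer homology on $T^*Q\times\mathbb C^\ell$.** Consider Hamiltonians $H_E(z)+B_t(x)+B'_t(x,z)$, with $B$ linear and $B'$ compactly supported. Use almost complex structures that, outside a compact set, are the product of one of contact type at infinity and $i$.

Where $r$ is large, $x$ solves the Floer equation of $B$, so the usual maximum principle applies, also for homotopies with monotone slope. Where $|z|$ is large, each $e^{-i\epsilon_nt}z_n$ is locally holomorphic, so $|z|^2$ is subharmonic. Floer trajectories therefore stay in compact sets.

The manifold is exact, so Floer complexes and continuation maps are defined as usual. We use the action $\mathcal A=\int(p\,dq+\frac12\langle iz,dz\rangle-H\,dt)$. Neither the differential nor monotone continuation to a larger Hamiltonian increases it. When $B'=0$ and the almost complex structure is split, all trajectories have $z=0$ and the linearization in $z$ is invertible. The complexes and continuation maps are then those of $B$.

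**Modification at infinity.** Fix a finite $\nu$ with $1\le\nu\le\dim H_*(\Lambda;\mathbb Z_2)$. For each $z$, the function $\tilde F$ is a convex combination of $F$ and $F^0$, so it satisfies (2) uniformly in all $z$. Integrating (2) along rays in the fibres gives $\tilde F\ge\frac12c_0r^2-C$ everywhere, and $\tilde F\le c_3r^2$ for $r\ge1$.

Choose a smooth nondegenerate linear Hamiltonian $B_-$, of slope $b_-$, such that $HF(B_-)\to H_*(\Lambda;\mathbb Z_2)$ has rank at least $\nu$. After subtracting a constant, $B_-\le\tilde F-1$. Let $a_*$ be the largest action of its orbits.

For large $r_1$, choose a smooth nondecreasing $\chi(r)$, equal to $0$ for $r\le r_1$ and $1$ for $r\ge r_1+1$. Choose a smooth convex $\phi(r)$, equal to $c_3r^2$ for $r\le r_1+1$ and linear of some slope $b_+$ for $r\ge r_1+2$. Put
$$K=(1-\chi)\tilde F+\chi\phi.$$
Take $r_1$ so large that $B_-$ is linear for $r\ge r_1$ and $2c_3r_1>b_-$. Then $K\ge B_-+1$ everywhere.

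With $\varrho=\min(r,r_1)$ and $c_4=\min(c_0,c_3)$,
$$p\,\partial_pK-K=(1-\chi)(p\,\partial_p\tilde F-\tilde F)+\chi(r\phi'-\phi)+r\chi'(\phi-\tilde F)\ge c_4\varrho^2-c_1.$$
On a periodic orbit the quadratic field terms in the action cancel, leaving
$$\mathcal A=\int_0^T\big(p\,\partial_pK-K+\tfrac12\langle z,\nabla_zK\rangle\big)dt.\tag{11}$$
We take (11) as the definition for orbits in $T^*Q\times\mathbb H_-$. Its last term is bounded independently of $r_1$.

We now argue as in [AS]. If $\mathcal A\le a_*$, then $\int\varrho^2dt$ is bounded independently of $r_1$. Hamilton's equations and (2) give $|\dot\varrho|\le c_2(1+\varrho^2)$ almost everywhere. Hence $\max\varrho\le C_*$, with $C_*$ independent of $r_1$.

Fix $r_1>C_*$. Every periodic orbit of $H_E+K$ with action at most $a_*$ then lies in $\{r<r_1\}$. It is therefore a periodic orbit of $H_E+F$, with the same linearization.

**Counting.** The restriction of $K$ to $T^*Q\times\mathbb C^\ell$ is the linear Hamiltonian $(1-\chi)F^0+\chi\phi$ plus a compactly supported function. Choose a nondegenerate approximation $K^\ell$ of the same form, equal to $\phi$ for $r\ge r_1+3$. Then $K^\ell\ge B_-$, and all its periodic orbits lie in $\{r\le r_1+3\}$.

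Let $B_+$ be nondegenerate and linear of slope $b_+$. The composition of continuation maps
$$HF(H_E+B_-)\to HF(H_E+K^\ell)\to HF(H_E+B_+)$$
is the continuation map $HF(B_-)\to HF(B_+)$, which has rank at least $\nu$. The first map factors through the homology of the subcomplex of action at most $a_*$. So $H_E+K^\ell$ has at least $\nu$ periodic orbits over $\Lambda$ with action at most $a_*$.

Apply Lemma 5. By (11) the actions converge, so the limits are periodic orbits of $H_E+F$ over $\Lambda$. They are nondegenerate by hypothesis, hence distinct. ∎

### 5.4 The conjectures of Fabert and Lamoree

Let $w_n=\theta_n^h$ and $\sigma>\sigma_0$. By (4), $L^{-1}$ maps $C^0(S^1;\mathbb H_h)$ to $C^0(S^1;\mathbb H_{h-\sigma})$. In the range $h>h_0$ of [FL1], the field components of periodic orbits, and of periodic solutions of the linearized equation, therefore lie in $\mathbb H$. Our nondegeneracy then means exactly that $1$ is not an eigenvalue of the linearized return map. This property is generic by [FL1, Corollary 5.2].

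The particle–field Hamiltonians of Conjecture 3.2 have bounded $\nabla_zF$ and satisfy (2) uniformly for bounded $z$. So Theorem C(2) proves that conjecture.

Theorem C(1) proves Conjecture 3.1, where $\pi_2(M)=0$, for nonlinearities with bounded or sublinear field gradient. Some growth hypothesis has to be read into that conjecture. In the original variables, $F=\operatorname{Re}z_1-\frac12\lambda_1|z_1|^2$ gives $\dot z_1=i$. It has no periodic orbit, and neither does any uniformly $C^1$-small perturbation.

Finally, the exponent $\sigma_0/2$ is also sharp in Theorem C. If $\inf w_n^2|\epsilon_n|=0$, choose $y\in\mathbb H_+$ with $E^{-1}y\notin\mathbb H_-$. In the original variables, $F_t=\langle U(t)y,z\rangle$ is $w$-regularizing with bounded gradient. After the substitution, a periodic orbit would satisfy $Lz=-y$. Its time average would be $-E^{-1}y\notin\mathbb H_-$, so there is no periodic orbit.
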